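# Stationary solutions and long memory of nonlinear stochastic differential equations driven by fractional Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic differential equations (SDEs) in $\mathbb R^n$ with an additive fractional Lévy process (FLP) as noise and a drift that contracts only at large distances. We prove that there is a unique stationary solution, and that solutions approach it in Wasserstein distance faster than any power of time. Apart from a second moment, the Lévy measure is only required not to be concentrated on a hyperplane, so Poisson drivers of any intensity are included. We then determine the leading term of the autocovariance of every Lipschitz function of the stationary solution, and show that its rescaled integral converges to fractional Brownian motion. For pure jump noise, solutions with different starting points have mutually singular laws on every time window, so the couplings used for Gaussian noise do not exist. Our proof instead steers the solution by displacing jump times in the remote past.

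## 1. Introduction

We are concerned with the long-time behaviour of the SDE
$$
dX_t=b(X_t)\,dt+dL^d_t,\qquad X_t\in\mathbb R^n, \tag{1.1}
$$
where $L^d$ is an FLP with memory parameter $d\in(0,\frac12)$. Fink and Klüppelberg [5] constructed stationary solutions of scalar equations $dX_t=\mu(X_t)dt+\sigma(X_t)dL^d_t$ as monotone transforms of the fractional Lévy–Ornstein–Uhlenbeck process (FLOUP), and proved that the FLOUP has long memory. Their method needs the equation to become linear after a change of variable. For a genuinely nonlinear equation, with several stable states or chaotic dynamics, three questions remain. Is there exactly one stationary solution? Do the other solutions converge to it? Does it inherit the long memory of the noise?

We answer these questions in every dimension and for every FLP whose jumps span $\mathbb R^n$. The drift must have a bounded, uniformly continuous derivative and contract at large distances. On any given ball it may be an arbitrary smooth vector field. Theorem 4.4 provides a stationary solution $X^*$, unique in law, such that
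$$
|EF(X_{t+\cdot})-EF(X^*)|=O(t^{-q})\qquad\text{for every }q>0
$$
for Lipschitz functionals $F$ of a path segment. Theorem 5.2 shows that for Lipschitz functions $f,g$,
$$
\operatorname{Cov}\big(f(X^*_0),g(X^*_t)\big)=\Big(\frac{\Gamma(1-2d)}{\Gamma(d)\Gamma(1-d)}\,\chi_f^\top\Sigma\chi_g+o(1)\Big)t^{2d-1}.
$$
Here $\Sigma$ is the covariance matrix of the driving Lévy process, and $\chi_f$ is the derivative of the stationary mean of $f$ with respect to a constant added to the drift. The same theorem gives convergence of additive functionals to fractional Brownian motion (FBM).

For FBM as noise, an ergodic theory has existed since Hairer [9]. It rests on making two solutions coincide from some time on, which is impossible for pure jump noise (Proposition 2.4). To our knowledge, even uniqueness of the stationary solution of (1.1) was open for drifts of this generality. We do not decide whether the convergence is exponential, and we treat a state-dependent $\sigma$ only for $n=1$.

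Section 2 fixes the setting and reduces the noise to a compound Poisson part. Section 3 solves a control problem for the linearised equation and is the core of the paper. Section 4 turns the controls into couplings and proves the ergodic theorem. Section 5 deals with long-range dependence, and Section 6 gives examples. Three auxiliary lemmas are proved in the Appendix.

We write
$$
K(t)=\frac{t_+^d}{\Gamma(d+1)},\qquad k(t)=K'(t)=\frac{t^{d-1}}{\Gamma(d)}1_{\{t>0\}} .
$$
The set of functionals on $C([0,\ell];\mathbb R^n)$ that are 1-Lipschitz for the supremum norm is $\operatorname{Lip}_1(\ell)$. Convolutions of functions of time are taken on $[0,\infty)$. Filtrations are completed, and choices depending on the sample point are made measurably. The constant $C$ may change from line to line.

## 2. Fractional Lévy processes and dissipative drifts

We use the definition of Marquardt [20], in vector form.

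**Definition 2.1.** Let $L$ be a two-sided Lévy process in $\mathbb R^n$ with mean zero, finite covariance matrix $\Sigma=\operatorname{Cov}(L_1)$ and Lévy measure $\nu$. For $d\in(0,\frac12)$, the FLP $L^d$ is the continuous version of
$$
L^d_t=\int_{\mathbb R}[K(t-s)-K(-s)]\,dL_s . \tag{2.1}
$$
It is *non-degenerate* if the support of $\nu$ spans $\mathbb R^n$.

We allow a Brownian component. If there is none, non-degeneracy means that $\Sigma$ is invertible, and by [5], Proposition 2.2,
$$
L^d_t=\int_{\mathbb R}[k(t-s)-k(-s)]L_s\,ds. \tag{2.2}
$$

**Definition 2.2.** A vector field $b\in C^1(\mathbb R^n;\mathbb R^n)$ is *dissipative* if $Db$ is uniformly continuous and there are $\Lambda,\kappa,R>0$ with $\|Db\|\le\Lambda$ and
$$
(b(x)-b(y))\cdot(x-y)\le-\kappa|x-y|^2\qquad\text{whenever }|x-y|\ge R. \tag{2.3}
$$

Except for the uniform continuity, these are Hairer's assumptions [9] for Hurst index above $\frac12$. As there, solutions may not anticipate the noise.

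**Definition 2.3.** A *solution* of (1.1) on $[0,\infty)$ or $\mathbb R$ is a continuous process $X$ that satisfies the integrated equation and is adapted to a filtration $(\mathcal F_t)$ with the following property: the increments of $L$ before $t$ are $\mathcal F_t$-measurable, and those after $t$ are independent of $\mathcal F_t$. The probability space may depend on the solution.

Our first result shows why convergence in total variation on path space cannot be expected.

**Proposition 2.4.** *Let $L$ have no Brownian component, let $b$ be Lipschitz, and let $t\ge0$, $\ell>0$. The solutions of (1.1) started at two different points have mutually singular laws on $C([t,t+\ell])$.*

*Proof.* Otherwise two copies $L,L'$ of the Lévy process can be coupled so that the solutions agree on $[t,t+\ell]$ with positive probability. We work on this event. Put $\Delta_r=(L-L')_{t+r}-(L-L')_t$. By (1.1) and (2.2),
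$$
(k*\Delta)(s)=-h(s)\quad(0\le s\le\ell),\qquad h(s)=\int_{-\infty}^0[k(s-r)-k(-r)]\Delta_r\,dr .
$$
Since $\Delta_r=O(|r|^{1/2+\varepsilon})$ as $r\to-\infty$, the function $h$ is smooth on $(0,\infty)$. Convolution with $s^{-d}/\Gamma(1-d)$ shows that $s\mapsto\int_0^s\Delta_r\,dr$ is smooth on $(0,\ell)$. So $L$ and $L'$ have the same jumps in $(t,t+\ell)$. By the Lévy–Itô decomposition they have the same increments there, and hence $h=0$ on $(0,\ell)$.

Lemma A.3, applied to $h'$, gives $\Delta=0$ on $(-\infty,0]$. The two FLPs therefore agree on $[0,t]$. Solving (1.1) backwards from time $t$, we find that the starting points agree. ∎

From now on $L^d$ is non-degenerate. Choose a basis $z^1,\dots,z^n$ in the support of $\nu$. Let $B_i$ be disjoint open balls centred at $z^i$, at positive distance from $0$, and so small that
$$
|(z-\tilde z_i)\cdot y|<\max_l|\tilde z_l\cdot y|\qquad\text{for all }i,\ y\ne0,\ z\in B_i,\ \tilde z_1\in B_1,\dots,\tilde z_n\in B_n . \tag{2.4}
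$$
In particular, any such $\tilde z_1,\dots,\tilde z_n$ form a basis. Put $B=\bigcup_iB_i$.

Independent fair coins split the jumps of $L$ with size in $B$ into two independent Poisson processes, each of intensity $\frac12dt\,\nu|_B(dz)$. Let $(\tau_j,z_j)$ be the points of the first with $\tau_j>0$, let $(\mathcal G_t)$ be their filtration, and put
$$
Z_t=\sum_jz_jK(t-\tau_j).
$$
The second process is used only in Section 5.

We absorb all other noise into the drift. Fix $\Lambda,\kappa,R$ and a modulus of continuity for $Db$. Let $\mathcal B$ be the class of measurable families $(b_t)_{t\ge0}$ of dissipative fields with these data such that $t\mapsto b_t(0)$ is locally integrable. This class is invariant under $b_t\mapsto b_t(\cdot+h_t)+g(t)$ for continuous $h$ and locally integrable $g$. For $b\in\mathcal B$ consider
$$
Y_t=x+\int_0^tb_s(Y_s)\,ds+Z_t. \tag{2.5}
$$
We write $Y^x$ to display the starting point. Put $A_s=Db_s(Y_s)$, and define $J_{s,t}$ by $\partial_tJ_{s,t}=A_tJ_{s,t}$, $J_{s,s}=\mathrm{Id}$. *All estimates for (2.5) will be uniform in $b\in\mathcal B$ and $x$.* We use three elementary facts.

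**(E1)** If $Y'$ solves (2.5) with drift $b+g$, the same $Z$ and starting point $y$, then
$$
|Y_t-Y'_t|\le e^{\Lambda(t-s)}\Big(|Y_s-Y'_s|+\int_s^t|g|\Big),\qquad s\le t.
$$
If $g=0$, then also $|Y_t-Y'_t|\le\max(R,e^{-\kappa t}|x-y|)$.

**(E2)** Given $\mathcal G_t$, the process $Y_{t+\cdot}$ solves (2.5) with a fresh copy of $Z$ and the drift $b_{t+s}+\sum_{\tau_j\le t}z_jk(t+s-\tau_j)$. This drift is again in $\mathcal B$.

**(E3)** Let $\bar y$ solve (2.5) with $Z=0$. Then $Y-\bar y$ solves (2.5) with $x=0$ and drift $b_t(\bar y_t+\cdot)-b_t(\bar y_t)$. This changes neither $A$ nor the difference of two solutions. For such quantities we may therefore assume that $x=0$ and $b\in\mathcal B_0=\{b\in\mathcal B:b_t(0)\equiv0\}$.

The class $\mathcal B_0$ is sequentially compact in the sense of Lemma A.1.

## 3. Control by displacement of jump times

Moving each $\tau_j$ to $\tau_j-ru_j$ changes $Z$ to first order by $r\gamma$, where
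$$
\gamma(s)=\gamma^u(s)=\sum_ju_jz_jk(s-\tau_j).
$$
Variations of jump times go back to Carlen and Pardoux [3], and Kulik [18] used them for ergodicity of Markovian equations. Here they perturb the entire future noise. To make this perturbation decay quickly, we fix $M\in\mathbb N$ and impose
$$
\sum_{\tau_j<t}u_jz_j\tau_j^i=0,\qquad 0\le i<M. \tag{3.1}
$$
If these $nM$ scalar constraints are linearly independent, let $\mathcal C_t$ be the space of all $\gamma^u$ that use only jumps before $t$ and satisfy (3.1). Otherwise put $\mathcal C_t=\{0\}$. The spaces $\mathcal C_t$ increase with $t$.

For $e\in\mathbb R^n$ and $\gamma\in\mathcal C_t$, let $\rho=\rho(e,\gamma)$ solve the linearised equation
$$
\rho_s=e+\int_0^sA_r\rho_r\,dr+\gamma(s). \tag{3.2}
$$
Since $\gamma$ is smooth on $[t,\infty)$,
$$
\rho_s=J_{t,s}\rho_t+\int_t^sJ_{r,s}\dot\gamma(r)\,dr,\qquad s\ge t. \tag{3.3}
$$

We first show that old jumps can produce approximately any prescribed future forcing. Call an interval $(i-1,i)$, $i\in\mathbb N$, *complete* if it contains a jump with size in $B_l$ for each $l$. Let $p_0>0$ be the probability of this event. Call an integer $t$ *rich* if $[0,t/2]$ contains at least $p_0t/4$ complete intervals. By Hoeffding's inequality there is $c_0>0$, depending only on $p_0$, with
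$$
\mathbb P(t\text{ is not rich})\le Ce^{-c_0t}. \tag{3.4}
$$

The next lemma is of Müntz type, and its proof adapts the classical argument by Blaschke products. Let $\mathcal X=L^1([0,\infty),(1+s)^Mds;\mathbb R^n)$.

**Lemma 3.1.** *Let $\Phi\subset\mathcal X$ be a finite-dimensional space with a norm $\|\cdot\|$, and let $\varepsilon>0$. There is a deterministic $t_0$ such that, whenever $t\ge t_0$ is rich, there is a linear map $\phi\mapsto\gamma^\phi$ from $\Phi$ to $\mathcal C_t$ with*
$$
\|\dot\gamma^\phi(t+\cdot)-\phi\|_{\mathcal X}\le\varepsilon\|\phi\|.
$$

*Proof.* Let $\Gamma_a(s)$ be $k'(s+a)$ minus its Taylor polynomial of degree $M-1$ in $a$ at $a=1$. On the sector $\mathcal S=\{1+w^{3/2}:\operatorname{Re}w>0\}$ we have $|s+a|\ge(1+s)/\sqrt2$. So $\Gamma_a(s)$ is holomorphic in $a\in\mathcal S$, and
$$
|\Gamma_a(s)|\le C|a-1|^M(1+s)^{d-2-M}.
$$
For the jumps in $[0,t/2]$ put $a_j=t-\tau_j$ and
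$$
v_j=\big(z_j\Gamma_{a_j},\,(z_j(a_j-1)^i)_{0\le i<M}\big)\in\mathcal X\times\mathbb R^{nM}.
$$
If the second component of $\sum u_jv_j$ vanishes, then $u$ satisfies (3.1) and the first component is $\dot\gamma^u(t+\cdot)$.

We claim that for each fixed $v\in\mathcal X\times\mathbb R^{nM}$, the distance from $v$ to the span of the $v_j$ tends to zero as $t\to\infty$, uniformly over configurations for which $t$ is rich.

Suppose not. The Hahn–Banach theorem gives $t_m\to\infty$, configurations for which $t_m$ is rich, and functionals $(\zeta_m,\theta_m)$ of norm one that vanish on all $v_j$ and stay away from zero at $v$. Along a subsequence they converge weak\* to some $(\zeta,\theta)\ne0$. Put
$$
G_m(a)=\int_0^\infty\Gamma_a(s)\zeta_m(s)\,ds+\sum_{i<M}\theta_{m,i}(a-1)^i,
$$
and define $G$ in the same way from $(\zeta,\theta)$. The $G_m$ are holomorphic on $\mathcal S$, real on $(1,\infty)$ and bounded by $C(1+|a|)^M$. They converge pointwise to $G$, and $z_j\cdot G_m(a_j)=0$.

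There is $a_0>1$ with $G(a_0)\ne0$. Otherwise $M$ differentiations and Lemma A.3 would give $\zeta=0$, and then $\theta=0$. Choose $\tilde z_l\in B_l$ so that the numbers $|\tilde z_l\cdot G(a_0)|$ are distinct and non-zero. The polynomial
$$
\Pi(y)=\prod_l(\tilde z_l\cdot y)\prod_{i<l}\big((\tilde z_i\cdot y)^2-(\tilde z_l\cdot y)^2\big)
$$
then satisfies $\Pi(G(a_0))\ne0$.

The function $\tau\mapsto\Pi(G_m(t_m-\tau))$ has a zero in every complete interval. If it had none, $G_m$ would not vanish there, and a single index $i$ would maximise $|\tilde z_i\cdot G_m|$ throughout the interval. At a jump with size in $B_i$, (2.4) would then give $z_j\cdot G_m(a_j)\ne0$.

For large fixed $N$, the functions $H_m(w)=(1+w)^{-N}\Pi(G_m(1+w^{3/2}))$ are uniformly bounded on the right half-plane. Put $w_0=(a_0-1)^{2/3}$. For large $m$, $H_m$ has at least $p_0t_m/4$ distinct zeros $w_i\in(w_0,t_m^{2/3})$. Division by the Blaschke product gives
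$$
|H_m(w_0)|\le C\prod_i\frac{w_i-w_0}{w_i+w_0}\le C\big(1-w_0t_m^{-2/3}\big)^{p_0t_m/4}\to0 .
$$
This contradicts $\Pi(G(a_0))\neq0$ and proves the claim.

Apply the claim to $(0,e_i)$ for the unit vectors $e_i$ of $\mathbb R^{nM}$. For large $t$ the approximants have small first components, and their second components form a matrix close to the identity. In particular the constraints (3.1) are independent. Now approximate $(\phi,0)$ for each $\phi$ in a basis of $\Phi$, and remove the second component exactly by subtracting a small combination of the former approximants. Extend by linearity. ∎

Lemma 3.1 gives no bound on the effect of $\gamma^\phi$ on the state at time $t$. We shall require this effect to vanish, which costs $n$ linear conditions on $\phi$, all determined by the past. The next two lemmas show that this loss does no harm. They concern the adjoint equation
$$
\dot\eta_s=-A_s^\top\eta_s. \tag{3.5}
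$$
Call $w\in L^2$ *expanding on* $[j,j+1]$ if it has a continuous version there with $|w(j+1)|\ge e^{\kappa/2}|w(j)|$.

**Lemma 3.2.** *There is $p>0$ such that, for all $b\in\mathcal B$ and $x$, every deterministic $w$ that is not expanding on $[0,1]$ solves (3.5) on $[0,1]$ with probability at most $1-p$.*

*Proof.* Otherwise there are $b^m\in\mathcal B_0$ and non-expanding $w_m$ for which, with $x=0$, the probability tends to one. We may normalise $|w_m(0)|=1$, and the $w_m$ are then uniformly Lipschitz. Pass to limits $b$ and $w$ by Lemma A.1 and the Arzelà–Ascoli theorem. Then $|w(0)|=1$ and $|w(1)|\le e^{\kappa/2}$. Almost surely infinitely many $w_m$ solve their equations, so $w$ solves (3.5) for the drift $b$ almost surely.

By Fubini's theorem, for almost every $s$ we have $\dot w(s)=-Db_s(y)^\top w(s)$ for all $y$ in the support of $Y_s$. By Lemma A.2(i), this support contains a segment of length $R$ parallel to $w(s)$. Averaging over the segment and using (2.3) gives $w(s)\cdot\dot w(s)\ge\kappa|w(s)|^2$. Hence $|w(1)|\ge e^\kappa$, a contradiction. ∎

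**Lemma 3.3.** *There are $\alpha\in(0,1)$ with $\alpha(\Lambda+1)<c_0$, an integer $S$, a constant $C_0$ and a finite-dimensional space $\Phi\subset L^2([0,S];\mathbb R^n)$ with the following property. For all $b\in\mathcal B$, all $x,e\in\mathbb R^n$ and every deterministic subspace $V\subset\Phi$ of codimension at most $n$,*
$$
E\min_{\phi\in V,\ \|\phi\|_{L^2}\le C_0|e|}\Big|J_{0,S}e+\int_0^SJ_{s,S}\phi(s)\,ds\Big|^\alpha\le\frac14|e|^\alpha. \tag{3.6}
$$

*Proof.* *Step 1.* Let $W\subset L^2([0,S];\mathbb R^n)$ be a deterministic subspace of dimension at most $n$. Let $\mathcal E$ be the random set of solutions of (3.5) on $[0,S]$ with $|\eta_S|\le1$. Put
$$
Q_W=\max\{|\eta_0|:\eta\in\mathcal E\cap W\}.
$$
Let $W_j$ consist of the elements of $W$ that solve (3.5) on $[0,j]$, with $W_0=W$. These spaces decrease and are adapted. Call $j\in\{0,\dots,S-1\}$ *critical* if some element of $W_j$ is not expanding on $[j,j+1]$. This event belongs to $\mathcal G_j$.

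By (E2) and Lemma 3.2, at a critical $j$ we have $\dim W_{j+1}<\dim W_j$ with conditional probability at least $p$. Let $N_j$ count the critical indices below $j$. Then $(1-p/2)^{-N_j}2^{\dim W_j}$ is a supermartingale, so $E(1-p/2)^{-N_S}\le2^n$.

Any $\eta\in\mathcal E\cap W$ lies in every $W_j$. It satisfies $|\eta_j|\le e^{-\kappa/2}|\eta_{j+1}|$ at non-critical $j$, and $|\eta_j|\le e^\Lambda|\eta_{j+1}|$ always. Hence $Q_W\le\exp((\Lambda+\kappa/2)N_S-\kappa S/2)$. Fix $\alpha\in(0,1)$ with
$$
e^{\alpha(\Lambda+\kappa/2)}\le(1-p/2)^{-1},\qquad\alpha(\Lambda+1)<c_0 .
$$
Then $EQ_W^\alpha\le2^ne^{-\alpha\kappa S/2}$. Fix $S$ so that this is at most $1/16$.

*Step 2.* Put $Q_{W,c}=\max_{\eta\in\mathcal E}(|\eta_0|-c\operatorname{dist}(\eta,W))$, which lies in $[0,e^{\Lambda S}]$. We claim that for some $C_0$ we have $EQ_{W,C_0}^\alpha\le1/8$ for all $b,x,W$.

Otherwise take counterexamples $b^m\in\mathcal B_0$ and $W^m$ with $c=m$. We may assume that $b^m\to b$ as in Lemma A.1, and that orthonormal bases of the $W^m$ converge weakly. Let $W$ be the span of the weak limits. For each sample point, the maximisers $\eta^m$ satisfy $\operatorname{dist}(\eta^m,W^m)\le e^{\Lambda S}/m$ and are relatively compact in the uniform norm. Every limit point belongs to $\mathcal E$. It also belongs to $W$, as one sees by expanding the projection of $\eta^m$ onto $W^m$ in the basis. So $\limsup_mQ_{W^m,m}\le Q_W$, and Fatou's lemma contradicts Step 1.

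*Step 3.* The elements of $\mathcal E$ are uniformly Lipschitz. Let $\Phi$ be the space of step functions on a grid so fine that $(C_0\operatorname{dist}(\eta,\Phi))^\alpha\le1/8$ for all $\eta\in\mathcal E$.

Given $V$, let $W$ be its orthogonal complement in $\Phi$, and let $\operatorname{pr}_V$ be the orthogonal projection onto $V$. Then $\|\operatorname{pr}_V\eta\|\ge\operatorname{dist}(\eta,W)-\operatorname{dist}(\eta,\Phi)$. Since $\eta_s=J_{s,S}^\top\eta_S$, the minimax theorem gives, for $|e|=1$,
$$
\min_\phi\Big|J_{0,S}e+\int_0^SJ_{s,S}\phi\,ds\Big|=\max_{\eta\in\mathcal E}\big(\eta_0\cdot e-C_0\|\operatorname{pr}_V\eta\|\big)\le Q_{W,C_0}+8^{-1/\alpha}.
$$
This proves (3.6). ∎

The exponent $\alpha$ is fixed from now on. It does not depend on $M$. For an integer $T$ and $\gamma\in\mathcal C_T$, we measure what remains of a perturbation at time $T$ by
$$
\mathcal N_T(e,\gamma)=|\rho_T(e,\gamma)|^\alpha+\sum_{j\ge1}\Big(e^\Lambda\int_{T+j-1}^{T+j}|\dot\gamma|\Big)^\alpha .
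$$

**Proposition 3.4.** *For every integer $M\ge2/\alpha$ there is an integer $T$ such that, for all $b\in\mathcal B$, $x$ and $|e|=1$,*
$$
E\inf_{\gamma\in\mathcal C_T}\mathcal N_T(e,\gamma)\le\frac18 .
$$

*Proof.* Apply Lemma 3.1 to the space $\Phi$ of Lemma 3.3, with functions extended by zero. Choose $\varepsilon$ so that $\varepsilon_1=\varepsilon C_0e^{\Lambda S}$ satisfies $\varepsilon_1^\alpha=1/8$. We construct $\mathcal G_{iS}$-measurable controls $\gamma_i\in\mathcal C_{iS}$, starting from $\gamma_0=0$, and write $e_i=\rho_{iS}(e,\gamma_i)$.

Let $t=iS$. If $t<t_0$ or $t$ is not rich, we *skip* step $i$: we put $\phi_i=0$ and $\gamma_{i+1}=\gamma_i$. Otherwise
$$
V=\{\phi\in\Phi:\rho_t(0,\gamma^\phi)=0\}
$$
is $\mathcal G_t$-measurable and has codimension at most $n$. By (E2), Lemma 3.3 applies conditionally on $\mathcal G_t$ to the interval $[t,t+S]$, the space $V$ and the vector $e_i$. Let $\phi_i$ be a minimiser and put $\gamma_{i+1}=\gamma_i+\gamma^{\phi_i}$.

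In both cases $\rho_t(e,\gamma_{i+1})=e_i$, and
$$
\|(\dot\gamma_{i+1}-\dot\gamma_i)(iS+\cdot)-\phi_i\|_{\mathcal X}\le\varepsilon C_0|e_i| . \tag{3.7}
$$
From (3.3) and (3.7) we get
$$
|e_{i+1}|\le q_i|e_i|+\varepsilon_1\sum_{l\le i}(1+i-l)^{-M}|e_l| .
$$
Here $q_i\le e^{\Lambda S}$ always, and $E[q_i^\alpha\mid\mathcal G_{iS}]\le1/4$ unless step $i$ is skipped. By induction, $|e_i|\le e^{(\Lambda+1)iS}$. Thus $r_i=E|e_i|^\alpha$ satisfies $r_0=1$ and
$$
r_{i+1}\le\frac14r_i+\frac18\sum_{l\le i}\frac{r_l}{(1+i-l)^2}+e^{\alpha(\Lambda+1)(i+1)S}\,\mathbb P(\text{step }i\text{ is skipped}).
$$
The last term is summable by (3.4) and the choice of $\alpha$. The other coefficients add up to less than $1/2$. Hence $r_i\le\bar r_i$, where $\bar r$ solves the recursion with equality. This sequence is summable and does not depend on $b,x,e$.

Since each $\phi_l$ vanishes beyond $S$, (3.7) also gives
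$$
E\mathcal N_{iS}(e,\gamma_i)\le\bar r_i+C\sum_{l<i}\bar r_l\sum_{j\ge1}((i-l)S+j)^{-2}\le\bar r_i+C\sum_{l<i}\frac{\bar r_l}{i-l}.
$$
This tends to zero. Take $T=iS$ with $i$ large. ∎

## 4. Stationary solutions of fractional SDEs by coupling

For FBM with Hurst index above $\frac12$, Hairer [9] proved uniqueness of the stationary solution and convergence in total variation on path space at every rate $t^{-\gamma}$, $\gamma<1/8$. Multiplicative Gaussian noise is treated in [13], [6] and [4]. Panloup and Richard [21] and Li and Sieber [19] obtained faster rates for drifts with no or weak repulsion. The latter paper also uses estimates for dynamics perturbed by a deterministic path.

For other non-Markovian noise, the criteria of Hairer [10] need a strong Feller property on path space. The mixing theorems of Kuksin and Shirikyan [17] and Gao and Kuksin [7], surveyed in [15], concern bounded noise whose conditional law depends continuously on the past in total variation. Proposition 2.4 and its proof exclude both properties for pure jump FLPs, since a short piece of the noise reveals its whole past.

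We borrow two ideas from the Markovian theory. The passage from controls of the linearised equation to asymptotic couplings follows Hairer and Mattingly [11] and Kuksin, Nersesyan and Shirikyan [16]. The distance function in the proof of Theorem 4.3 is of the type used by Hairer, Mattingly and Scheutzow [12].

Let $\omega,\omega'$ be jump configurations on $[0,T]$, and let $Z(\omega)$ be the path generated by $\omega$ alone. For starting points $x,y$ put
$$
D_0=|Y^x_T(\omega)-Y^y_T(\omega')|,\qquad D_j=e^\Lambda\int_{T+j-1}^{T+j}|\dot Z_s(\omega)-\dot Z_s(\omega')|\,ds\quad(j\ge1). \tag{4.1}
$$
A *coupling* is a random pair $(\omega,\omega')$ in which both configurations have the Poisson law. We first treat nearby starting points.

**Lemma 4.1.** *Let $M$ and $T$ be as in Proposition 3.4. There are $C_1,\delta_1>0$ such that for all $b\in\mathcal B$ and $0<r=|x-y|\le\delta_1$ some coupling satisfies*
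$$
\sum_{j\ge0}ED_j^\alpha\le\frac12r^\alpha,\qquad ED_j\le C_1r(1+j)^{-M}\quad(j\geq0). \tag{4.2}
$$

*Proof.* Suppose not. Then there are $b^m\in\mathcal B_0$, unit vectors $e_m$ and $r_m\to0$ such that, for $x=0$ and $y=r_me_m$, no coupling satisfies (4.2) with $C_1=m$. We may assume that $e_m\to e$ and that $b^m\to b$ as in Lemma A.1.

*Step 1: a smooth control.* Regard configurations as points of $\bigcup_N((0,T)\times B)^N$. Given the number and sizes of the jumps, the times are independent and uniform. Let $O$ be the open set on which the constraints (3.1) with $t=T$ are independent. By Proposition 3.4 there is a measurable field $u=u(\omega)$, satisfying (3.1) and vanishing off $O$, with
$$
E\mathcal N_T(e,\gamma^u)<1/4 \tag{4.3}
$$
for the drift $b$.

As $\mathcal N_T(e,0)\le e^{\Lambda T}$, (4.3) persists if we put $u=0$ where $|u|$ is large and outside a large compact subset of $O$. Next approximate $u$, boundedly and almost everywhere, by smooth fields supported in a fixed compact subset of $O$. Apply to these the orthogonal projection onto the solution space of (3.1), which is smooth on $O$.

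For bounded fields satisfying (3.1) with such support, $\gamma^u$ is bounded in $L^1[0,T]$ and at time $T$. Taylor's formula also gives $|\dot\gamma^u(T+s)|\le C(1+s)^{-M}$. By dominated convergence we may therefore assume that $u$ in (4.3) is smooth with compact support. By Lemma A.1, (4.3) holds with this $u$ also for $(b^m,e_m)$ when $m$ is large.

*Step 2: the flow.* Let $\Theta_r$ be the flow of $\dot\tau_j=-u_j$. By (3.1) it preserves the statistic $\mathsf m(\omega)$, consisting of the number of jumps and the sums $\sum_jz_j\tau_j^i$ for $0\le i\le M$. Moreover,
$$
Z(\Theta_r\omega)-Z(\omega)=\int_0^r\gamma^u(\Theta_s\omega)\,ds=r\gamma^u(\omega)+o(r)
$$
in $L^1[0,T]$ and in $C^1[T,T+j]$ for each $j$, uniformly in $\omega$.

Take $r=r_m$. The difference $Y^y(\Theta_r\omega)-Y^x(\omega)$ is $O(r^d)$ uniformly on $[0,T]$. Since $Db^m$ is uniformly continuous, this difference solves an equation of the form (3.2) whose coefficient is uniformly within $o(1)$ of $A$. Its value at $T$ is thus $r\rho_T(e_m,\gamma^u)+o(r)$. For the pair $(\omega,\Theta_r\omega)$ we obtain, uniformly in $\omega$,
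$$
D_j\le Cr(1+j)^{-M},\qquad\sum_jD_j^\alpha\le r^\alpha\big(\mathcal N_T(e_m,\gamma^u)+o(1)\big).
$$

*Step 3: correcting the law.* The Jacobian of $\Theta_r$ is $1+O(r)$. So the law of $\Theta_r\omega$ is within $Cr$ of the Poisson law in total variation, and both laws give $\mathsf m$ the same distribution. A maximal coupling conditional on $\mathsf m$ yields a Poisson configuration $\omega'$ with
$$
\mathsf m(\omega')=\mathsf m(\omega),\qquad\mathbb P(\omega'\ne\Theta_r\omega)\le Cr.
$$
On the event $\omega'\ne\Theta_r\omega$ the number of jumps is bounded, because $u$ has compact support. Equality of the moments and Taylor's formula then give $D_j\le C(1+j)^{-M}$ on this event. Altogether,
$$
\sum_jED_j^\alpha\le\big(\tfrac14+o(1)\big)r^\alpha+Cr,\qquad ED_j\le Cr(1+j)^{-M}.
$$
As $\alpha<1$, (4.2) holds with $C_1=m$ for large $m$, a contradiction. ∎

At moderate distances we use the same noise for both solutions. Rapid oscillations of the noise average the drift and make it contractive. This is the dither effect of control theory [22].

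**Lemma 4.2.** *For each $\delta>0$ there are $T'\in\mathbb N$ and $p'>0$ such that $\mathbb P(|Y^x_{T'}-Y^y_{T'}|\le\delta)\ge p'$ for all $b\in\mathcal B$ and $|x-y|\le2R$.*

*Proof.* Choose $T'$ with $2Re^{-\kappa T'}\le\delta/4$. For $w\in L^1[0,T']$ let $V,V'$ solve $\dot V_t=b_t(V_t+w_t)$ from $x$ and $y$, and put $\Delta(w)=V-V'$. Then $\Delta(Z)=Y^x-Y^y$ and $|\Delta|\le2R$. By Gronwall's inequality, $w\mapsto\Delta_{T'}(w)$ is Lipschitz on $L^1$, uniformly in $b,x,y$.

We construct a step function $w$ on a grid of mesh $\varepsilon$, with $|w|\le R$, for which $|\Delta_{T'}(w)|\le\delta/2$. By (E3) assume $x=0$ and $b\in\mathcal B_0$, so that $V,V'$ are uniformly Lipschitz in time.

At a grid point $s$ with $\Delta_s=0$ take the next value of $w$ to be $0$. Otherwise put $l=\lceil R/|\Delta_s|\rceil$. Telescoping and (2.3) give
$$
\sum_{i=1}^l\int_s^{s+\varepsilon}\big(b_t(V'_s+i\Delta_s)-b_t(V'_s+(i-1)\Delta_s)\big)\cdot\Delta_s\,dt\le-\kappa\varepsilon l|\Delta_s|^2 .
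$$
Some term $i$ is at most $-\kappa\varepsilon|\Delta_s|^2$. Put $w=(i-1)\Delta_s$ on $[s,s+\varepsilon)$. Then
$$
|\Delta_{s+\varepsilon}|^2\le(1-2\kappa\varepsilon)|\Delta_s|^2+C\varepsilon^2 .
$$
So $|\Delta_{T'}|\le\delta/2$ for a small $\varepsilon$ that does not depend on $b,x,y$.

The step functions on this grid that are bounded by $R$ form a compact set in $L^1$. Take $\bar Z$ from Lemma A.2(ii) for this set, with an accuracy that changes $\Delta_{T'}$ by at most $\delta/2$. Applying the construction to the drift $b_t(\cdot+\bar Z_t)$ proves the lemma. ∎

The two lemmas combine into the estimate from which our main results follow. Put $\psi(r)=r^\alpha+r$.

**Theorem 4.3.** *For all $q>0$ and $\ell\ge0$ there is $C$ with the following property. Let $b\in\mathcal B$, let $g$ be locally integrable, and let $Y,Y'$ solve (2.5) with drifts $b$, $b+g$ and starting points $x,y$. Then for $t\ge0$ and $F\in\operatorname{Lip}_1(\ell)$,*
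$$
|EF(Y_{t+\cdot})-EF(Y'_{t+\cdot})|\le\frac{C\psi(|x-y|)}{(1+t)^q}+C\psi\Big(\int_0^{t+\ell}\frac{|g(s)|\,ds}{(1+|t-s|)^q}\Big). \tag{4.4}
$$

*Proof.* *Step 1: contraction over one block.* Choose $M$ with $\alpha M>q+3$. Take $T,C_1,\delta_1$ from Lemma 4.1, and $\delta\le\min(\delta_1,R)$ with $C_1\delta\sum_j(1+j)^{-M}\le1/4$. Take $T',p'$ from Lemma 4.2 for $\delta/2$. Put
$$
p''=p'(1-2^{-\alpha}),\qquad\beta=\min\Big(1,\frac{p''}{4R}\Big),\qquad\tilde\psi(r)=\min\big(1,(r/\delta)^\alpha\big)+\beta r .
$$
The function $\tilde\psi$ is increasing, concave and comparable to $\psi$. We choose a block length $\tau$ and a coupling on $[0,\tau]$ according to $r=|x-y|$, and define $D_j$ by (4.1) with $\tau$ in place of $T$.

- If $r\le\delta$, take $\tau=T$ and use Lemma 4.1. Then $\sum_jE\tilde\psi(D_j)\le\frac12(r/\delta)^\alpha+\frac14r/\delta\le\frac34\tilde\psi(r)$. By Jensen's inequality, $E\tilde\psi(D_j)\le C(1+j)^{-\alpha M}\tilde\psi(r)$.
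- If $\delta<r\le2R$, take $\tau=T'$ and $\omega'=\omega$. Then $D_j=0$ for $j\ge1$, and $E\tilde\psi(D_0)\le1-p''+2R\beta\le(1-p''/2)\tilde\psi(r)$.
- If $r>2R$, take $\tau=1$ and $\omega'=\omega$. By (E1), $D_0\le\lambda r$ with $\lambda=\max(\frac12,e^{-\kappa})$. Hence $\tilde\psi(D_0)\le\frac{1+2R\beta\lambda}{1+2R\beta}\tilde\psi(r)$.

Let $w(t)=(1+\varepsilon t_+)^{q+2}$. For small $\varepsilon>0$ there is therefore $\vartheta<1$ such that, in all three cases,
$$
\sum_{j\ge0}w(\tau+j)E\tilde\psi(D_j)\le\vartheta\tilde\psi(r). \tag{4.5}
$$

*Step 2: a renewal inequality.* For $t\ge0$ let $a_t$ be the supremum of
$$
|EF(Y^x_{t+\cdot})-EF(Y^y_{t+\cdot})|\big/\tilde\psi(|x-y|)
$$
over $b\in\mathcal B$, $x\ne y$ and $F\in\operatorname{Lip}_1(\ell)$. By (E1), $a_t\le e^{\Lambda(t+\ell)}/\beta$. For $t<0$ put $a_t=e^{\Lambda\ell}/\beta$.

Consider the solutions with drifts $b+g1_{[0,j-1]}$ and $b+g1_{[0,j]}$ and the same starting point. They differ by at most $e^\Lambda\int_{j-1}^j|g|$ up to time $j$, and have the same drift afterwards. We compare them by (E2) if $j\le t$, and by (E1) if $j>t$. Summing over $j$ gives
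$$
|EF(Y_{t+\cdot})-EF(Y'_{t+\cdot})|\le a_t\tilde\psi(|x-y|)+\sum_{j\ge1}a_{t-j}\tilde\psi\Big(e^\Lambda\int_{j-1}^j|g|\Big). \tag{4.6}
$$

Now let $t\ge t_1=\max(T,T')$. Use the coupling of Step 1 on $[0,\tau]$, and apply (4.6) conditionally on $(\omega,\omega')$. This yields
$$
|EF(Y^x_{t+\cdot})-EF(Y^y_{t+\cdot})|\le\sum_{j\ge0}a_{t-\tau-j}E\tilde\psi(D_j).
$$
Since $w(t)\le w(t-s)w(s)$ for $s\ge0$, (4.5) implies
$$
w(t)a_t\le\vartheta\sup_{s\le t}w(s)a_s,\qquad t\ge t_1.
$$
These suprema are finite, so $w(t)a_t$ is bounded. Thus $a_t\le C(1+t_+)^{-q-2}$.

Finally, in (4.6) we may take $g=0$ beyond $t+\ell$. The integral $\int_{j-1}^j|g|$ is at most $C(1+|t-j|)^q$ times the integral in (4.4), and $\psi(cr)\le c\psi(r)$ for $c\ge1$. Summation gives (4.4). ∎

We now return to (1.1).

**Theorem 4.4.** *Let $L^d$ be a non-degenerate FLP, $d\in(0,\frac12)$, and let $b$ be dissipative.*

*(i) Equation (1.1) has a stationary solution $(X^*_t)_{t\in\mathbb R}$. It is unique in law, and $E|X_0^*|^2<\infty$.*

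*(ii) For all $q>0$ and $\ell\ge0$ there is $C$ such that every solution $X$ on $[0,\infty)$ with $E|X_0|<\infty$ satisfies*
$$
\sup_{F\in\operatorname{Lip}_1(\ell)}|EF(X_{t+\cdot})-EF(X^*)|\le C(1+E|X_0|)(1+t)^{-q},\qquad t\ge0.
$$
*The initial value may depend on the past of the noise.*

*Proof.* The continuous process $h=L^d-Z$ on $[0,\infty)$ and the variable $X_0$ are jointly independent of $Z$. Given these, $X-h$ solves (2.5) with the drift $b(\cdot+h_t)\in\mathcal B$. Let $X^0$ be the solution with $X^0_0=0$. Theorem 4.3 gives
$$
|EF(X_{t+\cdot})-EF(X^0_{t+\cdot})|\le C(1+t)^{-q}E\psi(|X_0|). \tag{4.7}
$$
For bounded $F$, dominated convergence shows that the left side tends to zero without any moment condition. This proves uniqueness.

Let $\mathcal L_t=\int_0^\infty e^{-s}(L^d_t-L^d_{t-s})\,ds$ be the FLOUP. It is stationary and square integrable, and $d\mathcal L_t=-\mathcal L_tdt+dL^d_t$. From (2.3),
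$$
|X^0_t-\mathcal L_t|\le R+e^{-\kappa t}|\mathcal L_0|+\int_0^te^{-\kappa(t-s)}|b(\mathcal L_s)+\mathcal L_s|\,ds .
$$
Hence $\sup_tE|X^0_t|^2<\infty$.

Apply (4.7) to $X^0_{s+\cdot}$, which is a solution for the shifted noise. It shows that on each window the laws of $X^0_{t+\cdot}$ are Cauchy in the Wasserstein distance, with rate $t^{-q}$. So $X^0_{t+\cdot}$, extended by zero to the left, converges in law in $C(\mathbb R;\mathbb R^n)$. The limit $X^*$ is stationary and square integrable, and (ii) holds.

To realise $X^*$ as a solution, take a joint limit point with the shifted processes $L$ and $L^d$, whose joint law is fixed. The integral equation and the independence in Definition 2.3 both pass to the limit. ∎

## 5. Long-range dependence of stationary solutions

For linear equations, covariance asymptotics follow from explicit formulas; see [5], Theorem 3.6, and also [1] and [2]. We use martingale projections instead, as Ho and Hsing [14] did for functions of moving averages, and Grublytė and Surgailis [8] did for projective equations. This requires differentiability with respect to a forcing, whereas Theorem 4.3 gives only Hölder continuity. The missing regularity is supplied by remote jumps.

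Fix a dissipative $b$ and a Lipschitz function $f:\mathbb R^n\to\mathbb R$. Put $U_t(x,g)=Ef(\tilde X_t)$, where
$$
\tilde X_s=x+\int_0^s\big(b(\tilde X_r)+g(t-r)\big)\,dr+\int_0^sK(s-r)\,dL_r .
$$
The argument of $g$ thus runs backwards from $t$. Write $\|g\|_{(q)}=\int_0^t(1+s)^{-q}|g(s)|\,ds$. Conditioning as in the last proof, we get from Theorem 4.3, for every $q$,
$$
|U_t(x,g)-U_t(y,g')|\le C(1+t)^{-q}\psi(|x-y|)+C\psi(\|g-g'\|_{(q)}). \tag{5.1}
$$
Let $\mathcal P_I$ be the space of $\mathbb R^n$-valued polynomials of degree at most $I$.

**Lemma 5.1.** *Fix $I\in\mathbb N$. For $t\ge4$ there are functions $G_t\in C^2(\mathcal P_I)$, with first and second derivatives bounded uniformly on $\mathcal P_I$ and in $t$, such that*
$$
\sup_{P\in\mathcal P_I}|U_t(0,P)-G_t(P)|\le C/t .
$$

*Proof.* Fix an integer $D$ with $\alpha D\ge6I+9$, and put $q=D+3$. Let $N\in\{2,4,8,\dots\}$ with $N\le t/2$. Consider the points $(t-a_j,z_j)$ of the second Poisson process of Section 2 for which $N<a_j<2N$. They act as the forcing $g_N(s)=\sum_jz_jk(a_j-s)$.

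Let $U^N(g)$ be defined like $U_t(0,g)$, but with these jumps deleted. The remaining noise still contains $Z$, so $U^N$ satisfies (5.1) with the same constants. By independence, $U_t(0,P)=EU^N(P+g_N)$.

The Taylor polynomial of $g_N$ of degree $D$ at $0$ is $\mathcal T_N\Xi_N$, where
$$
\Xi_N=\Big(\sum_jz_j(a_j/N)^{d-1-i}\Big)_{0\le i\le D},\qquad(\mathcal T_N\xi)(s)=\sum_{i=0}^D\frac{k^{(i)}(1)}{i!}N^{d-1-i}(-s)^i\xi_i .
$$
Splitting the integral at $s=N/2$, we see that each jump contributes at most $CN^{d-2-D}$ to $\|g_N-\mathcal T_N\Xi_N\|_{(q)}$. So this norm has mean at most $CN^{-D}$.

The law of $\Xi_N$ is $\mu^{*N}$ for a fixed compound Poisson law $\mu$. This law has a non-zero absolutely continuous part. To see this, take $D+1$ jumps from each $B_l$. The Jacobian determinant of $\Xi$ with respect to their times is analytic. It is non-zero when the jumps form $D+1$ groups at distinct times, each containing one jump from every $B_l$, because each group spans $\mathbb R^n$ and Vandermonde matrices are invertible.

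The convolution of two bounded integrable functions is continuous. Hence $\mu^{*2}\ge c\,\varphi(\xi)d\xi$ for some $c\in(0,1)$ and some probability density $\varphi\in C_c^\infty$. Outside an event of probability $(1-c)^{N/2}$, we can therefore realise $\Xi_N$ with an independent summand of density $\varphi$. Add such a summand on the exceptional event. The resulting vector $\tilde\Xi_N$ has law $\varphi*\mu_N$ for some probability measure $\mu_N$.

Put $G^N(P)=EU^N(P+\mathcal T_N\tilde\Xi_N)$. By (5.1),
$$
\sup_P|U_t(0,P)-G^N(P)|\le CN^{-\alpha D}. \tag{5.2}
$$
On the other hand,
$$
G^N(P)=\iint U^N\big(\mathcal T_N(\xi+\xi')\big)\,\varphi(\xi-\mathcal T_N^{-1}P)\,d\xi\,\mu_N(d\xi').
$$
The restriction of $\mathcal T_N^{-1}$ to $\mathcal P_I$ has norm at most $CN^{I+1}$. Derivatives of $\varphi$ have integral zero, and by (5.1) the oscillation of $U^N\circ\mathcal T_N$ on translates of $\operatorname{supp}\varphi$ is bounded. So the derivatives of $G^N$ of order $l=1,2,3$ are bounded by $CN^{l(I+1)}$.

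Apply Landau's inequality $\|h^{(l)}\|_\infty\le C\|h\|_\infty^{1-l/3}\|h'''\|_\infty^{l/3}$ along lines to $h=G^{2N}-G^N$. By (5.2) and the choice of $D$, the first and second derivatives of this difference are at most $C/N$. These bounds are summable over dyadic $N$. Take $G_t=G^N$ for the largest admissible $N$. ∎

For $v\in\mathbb R^n$ let $\pi_v(f)$ be the stationary mean of $f$ for the drift $b+v$.

**Theorem 5.2.** *Under the assumptions of Theorem 4.4, let $X$ be the stationary solution and let $f,g:\mathbb R^n\to\mathbb R$ be Lipschitz.*

*(i) The map $v\mapsto\pi_v(f)$ is continuously differentiable. Write $\chi_f$ for its gradient at $0$.*

*(ii) With $c_d=\Gamma(1-2d)/(\Gamma(d)\Gamma(1-d))$,*
$$
\lim_{t\to\infty}t^{1-2d}\operatorname{Cov}\big(f(X_0),g(X_t)\big)=c_d\,\chi_f^\top\Sigma\chi_g .
$$

*(iii) As $T\to\infty$, in $L^2$,*
$$
\int_0^T\big(f(X_s)-\pi_0(f)\big)\,ds=\chi_f\cdot L^d_T+o(T^{d+1/2}).
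$$

*(iv) The processes $T^{-d-1/2}\int_0^{Tt}(f(X_s)-\pi_0(f))\,ds$, $t\ge0$, converge in law in $C[0,\infty)$ to $(\chi_f^\top\Sigma\chi_f)^{1/2}B^d$. Here $B^d$ is the FBM obtained from (2.1) with a standard scalar Brownian motion.*

*Proof.* Apply Lemma 5.1 with $I\ge1/\alpha$. Random error terms are measured in $L^2$. The noise before time $0$ acts at time $u>0$ as the forcing
$$
\xi(u)=\int_{-\infty}^0k(u-r)\,dL_r,\qquad\text{with}\qquad\|\xi^{(i)}(u)\|_{L^2}=C_iu^{d-1/2-i}.
$$
Thus $E[f(X_t)\mid\mathcal F_0]=U_t(X_0,\xi(t-\cdot))$.

(i) The same identity for the drift $b+v$, together with (5.1), gives $U_t(0,v)\to\pi_v(f)$. So $G_t(v)\to\pi_v(f)$ on constant polynomials. The second derivatives of the $G_t$ are uniformly bounded. Hence the limit is $C^1$, and $\nabla_vG_t(0)\to\chi_f$.

(ii) Let $P_t$ be the Taylor polynomial of degree $I$ of $s\mapsto\xi(t-s)$ at $0$. Splitting at $s=t/2$ shows that $\|\xi(t-\cdot)-P_t\|_{(I+3)}=O(t^{-I})$. By (5.1) and Lemma 5.1,
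$$
E[f(X_t)\mid\mathcal F_0]=G_t(P_t)+O(1/t). \tag{5.3}
$$
Since $P_t\to0$, this converges to $\pi_0(f)$.

Put $\zeta_j=L_j-L_{j-1}$, and let $P'_t$ be the part of $P_t$ generated by the noise before time $-1$. Then $P_t=P'_t+k(t)\zeta_0+O(t^{d-2})$, and
$$
|G_t(P'_t+k(t)\zeta_0)-G_t(P'_t)-k(t)\chi_f\cdot\zeta_0|\le Ck(t)|\zeta_0|\min\big(1,|P'_t|+k(t)|\zeta_0|+o(1)\big).
$$
By dominated convergence the right side is $o(t^{d-1})$. Also $1/t=o(t^{d-1})$, and $G_t(P'_t)$ is $\mathcal F_{-1}$-measurable.

Write $\Pi_j=E[\,\cdot\mid\mathcal F_j]-E[\,\cdot\mid\mathcal F_{j-1}]$. The same argument applies with any integer $j$ as time origin, with the same bounds. It yields
$$
\Pi_jf(X_t)=k(t-j)\,\chi_f\cdot\zeta_j+o\big((t-j)^{d-1}\big),\qquad t-j\to\infty. \tag{5.4}
$$
By (5.3), $f(X_t)-\pi_0(f)=\sum_{j<t+1}\Pi_jf(X_t)$. By orthogonality,
$$
\operatorname{Cov}\big(f(X_s),g(X_{s+t})\big)=\sum_{j<s+1}E\big[\Pi_jf(X_s)\,\Pi_jg(X_{s+t})\big].
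$$
The terms with bounded $s-j$ are $O(t^{d-1})=o(t^{2d-1})$. By (5.4), the others equal $k(s-j)k(s+t-j)(\chi_f^\top\Sigma\chi_g+o(1))$, where the error tends to zero as $s-j\to\infty$, uniformly in $t\ge0$. Assertion (ii) now follows from
$$
\int_0^\infty k(u)k(u+t)\,du=c_dt^{2d-1}.
$$

(iii) By (2.1), the process $\chi_f\cdot(L^d_t-L^d_{t-1})$ also satisfies (5.4). Hence
$$
V_t=f(X_t)-\pi_0(f)-\chi_f\cdot(L^d_t-L^d_{t-1})
$$
has projections $o((t-j)^{d-1})$. The computation above gives $EV_sV_{s+t}=o(t^{2d-1})$, uniformly in $s$. So $\int_0^TV_t\,dt=o(T^{d+1/2})$. Finally, $\int_0^T(L^d_t-L^d_{t-1})\,dt=L^d_T+O(1)$.

(iv) The process $T^{-d-1/2}L^d_{T\cdot}$ is the FLP driven by $T^{-1/2}L_{T\cdot}$. The characteristic exponent of this Lévy process tends to $-\frac12u^\top\Sigma u$ and is bounded by $C|u|^2$. Dominated convergence and (iii) give convergence of the finite-dimensional distributions. By (ii), the variance of $\int_0^tf(X_s)\,ds$ is at most $Ct^{2d+1}$ for all $t>0$. Kolmogorov's criterion gives tightness. ∎

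## 6. Examples of nonlinear SDEs driven by FLPs

### 6.1. Additive noise

**Example 6.1.** Let $b(x)=-x+\beta(x)$, where $\beta$ is bounded and has bounded first and second derivatives. Then $b$ is dissipative. On an arbitrarily large ball it can coincide with a multi-well gradient field or with the Lorenz field. Theorems 4.4 and 5.2 apply if the coordinates of $L$ are independent compensated Poisson processes, however small their intensities and jumps.

**Example 6.2.** For pure jump noise, non-degeneracy cannot be dropped. If $\nu$ is concentrated on $e^\perp$ with $|e|=1$, take $b(x)=-x+2e\tanh(e\cdot x)$. Then $e\cdot X$ solves an ordinary differential equation with three equilibria, and each gives a stationary solution. Thus a pure jump FLP yields a unique stationary solution for every dissipative drift if and only if $\det\Sigma\ne0$.

**Example 6.3.** No dissipative drift removes the long memory. Taking expectations in (1.1) gives $\pi_v(b_i)=-v_i$ for the components $b_i$ of $b$. Hence
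$$
\operatorname{Cov}\big(b_i(X_0),b_i(X_t)\big)\sim c_d\Sigma_{ii}t^{2d-1}.
$$

For $n=1$, the process $X$ itself has long memory. Indeed, for $v>0$ the solutions with drifts $b$ and $b+v$, the same noise and the same starting point are ordered. Letting $t\to\infty$ gives
$$
v=\pi_0(b)-\pi_v(b)\le\Lambda\big(\pi_v(\mathrm{id})-\pi_0(\mathrm{id})\big),
$$
so $\chi_{\mathrm{id}}\ge1/\Lambda$. For $b(x)=-\lambda x$ we have $\chi_{\mathrm{id}}=1/\lambda$, and Theorem 5.2(ii) reduces to the leading term in [5], Theorem 3.6.

### 6.2. State space transforms

Let $n=1$ and $\nu\neq0$. As in [5], assume that $L^d$ has bounded $p$-variation for some $p<2$. Let $\mu,\sigma$ be $C^1$ functions on an open interval $\mathcal I$, where $\sigma>0$ and $\int dx/\sigma(x)$ diverges at both ends. A solution of $\Psi'=\sigma\circ\Psi$ is then a $C^2$-diffeomorphism from $\mathbb R$ onto $\mathcal I$. Consider
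$$
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dL^d_t \tag{6.1}
$$
in the pathwise sense of [5], Definition 4.2, with non-anticipating solutions.

**Corollary 6.4.** *If $b=(\mu/\sigma)\circ\Psi$ is dissipative, then (6.1) has a stationary solution, unique in law. Theorem 4.4(ii) holds for $\Psi^{-1}(X)$. Theorem 5.2(ii)–(iv) holds for all $f,g\in C^1(\mathcal I)$ with $\sigma f'$ and $\sigma g'$ bounded, with coefficients $\chi_{f\circ\Psi}$ and $\chi_{g\circ\Psi}$.*

*Proof.* By the chain rule and the density formula for Young integrals ([5], Appendix), $X$ solves (6.1) if and only if $\Psi^{-1}(X)$ solves (1.1). The functions $f\circ\Psi$ and $g\circ\Psi$ are Lipschitz. ∎

The strongly proper triples of [5] correspond to affine $b$. A positive model with two stable regimes, which is not of that type, is
$$
dX_t=X_t\big(2\tanh(\log X_t)-\log X_t\big)\,dt+X_t\,dL^d_t .
$$

## Appendix: Compactness, supports and a uniqueness lemma

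**Lemma A.1.** *Let $T>0$. Every sequence in $\mathcal B_0$ has a subsequence $(b^m)$ and a limit $b\in\mathcal B_0$ such that the following holds on $[0,T]$, for $x=0$ and every continuous path $Z$: $Y^m\to Y$ and $J^m\to J$ uniformly, and $A^m\to A$ weak\* in $L^\infty$.*

*Proof.* The dissipative fields with the given data that vanish at $0$ form a convex set $\mathcal K$. It is compact for locally uniform $C^1$ convergence. Along a subsequence, the measures $dt\,\delta_{b^m_t}$ on $[0,T]\times\mathcal K$ converge weakly to some $dt\,\lambda_t$. Let $b_t\in\mathcal K$ be the barycentre of $\lambda_t$, and extend $b$ arbitrarily beyond $T$ within $\mathcal B_0$.

If continuous paths $y^m$ converge uniformly to $y$, then $\int_0^tb^m_s(y^m_s)\,ds\to\int_0^tb_s(y_s)\,ds$. The same holds for $Db^m$. The functions $Y^m-Z$ and $J^m$ are uniformly Lipschitz, and their limit points solve the limiting equations. These equations have unique solutions. ∎

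The path $Z$ depends continuously on the jumps. Every neighbourhood of a finite configuration with sizes in $\{z^1,\dots,z^n\}$ has positive probability. So it suffices to exhibit such configurations in the next proof.

**Lemma A.2.** *(i) If $b\in\mathcal B_0$, $x=0$ and $s>0$, the support of $Y_s$ contains the cone $\{\sum_ic_iz^i:c_i\ge0\}$.*

*(ii) Let $\mathcal W\subset L^1([0,T];\mathbb R^n)$ be compact and let $\varepsilon>0$. There is a continuous path $\bar Z$ with*
$$
\inf_{w\in\mathcal W}\mathbb P\big(\|Z-\bar Z-w\|_{L^1}<\varepsilon\big)>0 .
$$

*Proof.* (i) For each $i$, place $\lfloor c_i/K(\varepsilon)\rfloor$ jumps of size $z^i$ at time $s-\varepsilon$. Then $Y$ vanishes up to $s-\varepsilon$ and is bounded on $[s-\varepsilon,s]$, uniformly in small $\varepsilon$. So $Y_s=Z_s+O(\varepsilon)\to\sum_ic_iz^i$.

(ii) By compactness it suffices to treat finitely many $w\in C_c^\infty(0,T)$. Each has the form $\sum_iz^iK*\varphi_i$ with continuous $\varphi_i$, as one sees by convolving $w''$ with $s^{-d}/\Gamma(1-d)$.

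For large $\lambda$, the functions $F_i(s)=\lambda s+\int_0^s\varphi_i$ increase. Place a jump of size $z^i$ whenever $F_i$ crosses a half-integer. The counting function of these jumps is $F_i+\varsigma\circ F_i$, where $\varsigma$ is bounded and 1-periodic with mean zero. With $\bar Z=\lambda\sum_iz^iK*1$ we obtain
$$
Z=\bar Z+w+\sum_iz^i\,k*(\varsigma\circ F_i).
$$
Now
$$
\int_0^t\varsigma(F_i)\,ds=\frac1\lambda\int_0^t\varsigma(F_i)(F_i'-\varphi_i)\,ds=O(1/\lambda).
$$
So $\varsigma\circ F_i\to0$ weak\* as $\lambda\to\infty$, and $k*(\varsigma\circ F_i)\to0$ pointwise and boundedly. One large $\lambda$ serves all of the finitely many $w$. ∎

**Lemma A.3.** *Let $\beta>0$ and $\int_0^\infty(1+s)^{-\beta}|\zeta(s)|\,ds<\infty$. If $\int_0^\infty(a+s)^{-\beta}\zeta(s)\,ds=0$ for all $a$ in an open subinterval of $(0,\infty)$, then $\zeta=0$ almost everywhere.*

*Proof.* The integral is analytic in $a>0$. It is the Laplace transform of $\lambda^{\beta-1}\hat\zeta(\lambda)/\Gamma(\beta)$, where $\hat\zeta$ is the Laplace transform of $\zeta$. Apply uniqueness of Laplace transforms twice. ∎
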